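\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A burst-pumped source of polarization-entangled photons
with optimal flux at a given visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how a pulsed down-conversion source should be pumped to give the
largest coincidence flux at a required two-photon visibility $V$, when both
multi-pair emission and detector dead time are present. The known law
$V=1-\alpha$, for $\alpha$ pairs per pulse, and its refinements assume equal
pulses. We optimize over all sequences of pulse energies. With system efficiency
$\eta$ and dead time $\tau$, no uniform train gives a net flux above
$\eta/[(1+\sqrt{1-\eta})^2\tau]$. With a fast clock, bursts of weak pulses reach
$\eta/[(2-\eta)\tau]$ at any $V<1$, which is the limit for weak pulses. The gain
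exceeds 1.94 for every $\eta\le1/2$. For small $\eta$ and any repetition rate
$R_p$, the optimal flux is $(\eta/\tau)\Phi(z)$, with
$z=\eta R_p\tau(1-V)/2V$. We obtain $\Phi$ and an optimal pump in closed form
for $z\le0.972$ and $z\ge1.933$, and to within 4.4\% in between. The uniform
train is optimal only for $z\le0.697$. The gain requires no feedback and no
change to the interferometer or the detectors.
\end{abstract}

\maketitle

\section{Introduction}

Many quantum communication tasks, including entanglement-based quantum key
distribution (QKD), need photon pairs that are both strongly entangled and
detected at a high rate. Spontaneous parametric down-conversion (SPDC) in a
polarization Sagnac interferometer \cite{kim} is a standard way to supply them.
With the pump powers now available, the useful flux of such a source is set by
the emission of several pairs in one pulse and by the speed of the detectors.

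Kuzucu and Wong built a pulsed Sagnac source and showed that multi-pair events
reduce its quantum-interference visibility to $V=1-\alpha$ at a small mean pair
number $\alpha$ \cite{kw}. They found that accidental coincidences decrease as
the pump is spread over more pulses. They concluded that, at fixed quality, the
flux can be raised only through the repetition rate, until the detectors
saturate. Later work has followed this course. The multi-pair analysis has been
extended to other photon statistics and to all orders \cite{takesue,takeoka},
and the pump power has been optimized for pulsed \cite{ma} and continuous-wave
\cite{neumann} QKD. Repetition rates have been multiplied passively
\cite{broome} and raised to several GHz \cite{wakui,mueller}. Honjo \emph{et
al.} recently identified dead time as a main bottleneck of such sources, and
used 16-pixel detectors to exceed $3\times10^6$ coincidences/s \cite{honjo}. In
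all of these works the pump is a uniform train or a constant beam.

Dead time has its own literature. Cox and Isham solved the problem of two
counters driven by a stationary source \cite{cox}. The detectors of one QKD
receiver can be held off together to preserve security \cite{rogers,burenkov}.
Jorgensen and Johnson optimized the gating of a single detector for parameter
estimation, which is a convex problem \cite{jj}.

In this work we let the energy of every pump pulse vary, and we maximize the
coincidence flux subject to a required visibility. A coincidence needs both
detectors to be live. Under a uniform pump they recover at unrelated times,
whereas a pump that pauses for about one dead time lets them recover together.
Pausing crowds the pairs into fewer pulses and so adds multi-pair errors. We
solve the resulting nonconvex trade-off, and show that it allows up to twice
the flux of the best uniform pump. The work is theoretical, and all numbers
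below are evaluations of the formulas that we derive.

Section II sets up the counting model and reduces it to a problem about
waveforms. Section III treats the uniform pump and finds where it ceases to be
optimal. In Section IV we construct the optimal bursts, prove their optimality,
and state the flux--visibility law, Eqs.~(\ref{law}) and (\ref{sat}).
Section V discusses its uses and limits.

\section{Setup and counting model}

We use the source model of Ref.~\cite{kw}. Pump pulses arrive at rate $R_p$.
Pulse $j$ creates a Poisson number of independent singlet pairs with mean
$\alpha_j$. The sequence $\{\alpha_j\}$, which we call the schedule, is fixed
in advance and can be imposed by an intensity modulator. Each arm has an ideal
polarizer, a click detector, and a system efficiency $\eta<1$. The coincidence
window resolves the pulses, and there is no background.

After a click, a detector ignores the next $D\ge1$ pulses, so its dead time is
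$\tau=D/R_p$. Photons that arrive in this time do not prolong it. Both detectors
start live. Rates are averages over $N\to\infty$ pulses; if they do not converge,
our upper bounds hold along every convergent subsequence.

We require $\alpha_j\le a$ for a fixed cap $a$ such that
\begin{equation}
\epsilon\equiv\eta(1+a/2)<1 .
\end{equation}
The cap excludes pulses so bright that they fire every live detector. Under such
pulses, two detectors that have once clicked together keep doing so, whether or
not they receive partner photons.

\subsection{Coincidence probabilities}

In any polarization basis the pairs form two independent Poisson streams of mean
$\alpha_j/2$, one for each anticorrelated outcome. Parallel polarizers pass
different streams and give the minimum coincidence rate $C_{\min}$. Orthogonal
polarizers pass the same stream and give $C_{\max}$. Pulse $j$ fires a live
detector with probability $p_j$, and with orthogonal polarizers it fires two
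live detectors with probability $c_j$:
\begin{equation}
p_j=1-e^{-\eta\alpha_j/2},\quad c_j=2p_j-1+(1-p_j)^{2-\eta}.
\end{equation}
We have $c-p^2=(1-p)^2[(1-p)^{-\eta}-1]$, and the bracket lies between $\eta p$
and $\eta p/(1-p)$. Hence
\begin{equation}
\eta p(1-p)^2\le c-p^2\le\eta p(1-p),\qquad c\le\epsilon p .
\label{cp}
\end{equation}
In particular, the correlation coefficient $\varrho=(c-p^2)/[p(1-p)]$ lies in
$[0,\eta]$.

The flux is the net coincidence rate $F=C_{\max}-C_{\min}$, and the visibility
is $F/(F+2C_{\min})$. Without dead time, a uniform train has visibility
$(c-p^2)/(c+p^2)=1-\alpha+O(\alpha^2)$, as in Ref.~\cite{kw}. A schedule has
visibility at least $V$ if and only if
\begin{equation}
D\tau C_{\min}\le z\,\frac{F\tau}{\eta},\qquad
z\equiv\eta D\,\frac{1-V}{2V}.
\label{z}
\end{equation}
We write $F_{\rm opt}$ for the supremum of $F$ over these schedules.

Let $q_j$ be the probability that a given detector is live at pulse $j$, and
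let $r_j=q_jp_j$ be its click probability. Clicks within $D$ consecutive pulses
are mutually exclusive, so
\begin{equation}
m_j\equiv1-q_j=r_{j-1}+\dots+r_{j-D}.
\label{m}
\end{equation}
With parallel polarizers the detectors are independent, and the coincidence
probability is $r_j^2$. With orthogonal polarizers it is $(q_j^2+\gamma_j)c_j$,
where $\gamma_j$ is the covariance of the two events ``live at pulse $j$.''

We bound $\gamma_j$ by Witsenhausen's argument \cite{wits}. Let $X_i$ and $Y_i$
indicate whether pulse $i$ would fire each detector if it were live. The two
live indicators are the same function of $\{X_i\}_{i<j}$ and of $\{Y_i\}_{i<j}$.
Expand this function in products of the standardized variables over sets $S$ of
pulses, with coefficients $g_S$. Different pulses are independent, so
$\gamma_j=\sum_{S\ne\emptyset}g_S^2\prod_{i\in S}\varrho_i$, while
$\sum_{S\ne\emptyset}g_S^2=q_jm_j$. Therefore $0\le\gamma_j\le\eta q_jm_j$.
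By Eq.~(\ref{cp}), the net coincidence probability
$n_j=q_j^2(c_j-p_j^2)+\gamma_jc_j$ then obeys
\begin{equation}
r_jq_j-2r_j^2\le\frac{n_j}{\eta}\le r_j-(1-\epsilon)r_j(r_j+m_j).
\label{nj}
\end{equation}

\subsection{Click waveforms}

We now measure time in units of $\tau$. Pulse $j$ is assigned the slot
$[j/D,(j+1)/D)$, and a run has length $L=N/D$. A waveform is a
square-integrable function $f\ge0$ on $[0,L]$, extended by zero, that represents
the click rate of one detector. We define
\begin{gather}
u(t)=\int_{t-1}^{t}f,\qquad v(t)=\int_t^{t+1}f,\\
\cN=\frac1L\int f(1-u),\qquad \cA=\frac1L\int f^2 .
\end{gather}
The quantities $\cN$ and $\cA$ measure net and accidental coincidences,
respectively.

Every schedule gives a waveform: set $f=(1-\epsilon)Dr_j$ on slot $j$. Then
$\int fu$ equals $(1-\epsilon)^2$ times
\[
\sum_j r_j\left(\tfrac12r_j+r_{j-1}+\dots+r_{j-D+1}+\tfrac12r_{j-D}\right),
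\]
and this sum is at most $\sum_jr_j(r_j+m_j)$. Equations (\ref{z}) and (\ref{nj})
give $\cN\ge Z$ and $\cA\le zZ$, where $Z=(1-\epsilon)F\tau/\eta$. Suppose that,
for some $\beta>0$ and some constant $J$, all waveforms satisfy
\begin{equation}
\cN-\beta\cA\le J+O(1/L).
\label{J}
\end{equation}
Then $Z\le J+\beta zZ$, and for $\beta z<1$ we obtain
\begin{equation}
\frac{F_{\rm opt}\tau}{\eta}\le\frac{1}{1-\epsilon}\,\frac{J}{1-\beta z}.
\label{upper}
\end{equation}

Conversely, take a waveform with $\sup u<1$ and
\begin{equation}
\frac{\sup f}{1-\sup u}\le D\,(1-e^{-\eta a/2}).
\label{cap}
\end{equation}
Let $r_j$ be the integral of $f$ over slot $j$, let $q_j=1-u(j/D)$, and choose
\begin{equation}
\alpha_j=-\frac2\eta\ln\left(1-\frac{r_j}{q_j}\right).
\label{alpha}
\end{equation}
This schedule respects the cap. By induction on Eq.~(\ref{m}), its click
probabilities are the $r_j$. Moreover, $r_jq_j$ exceeds the integral of $f(1-u)$
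over slot $j$ by
\[
\int_{{\rm slot}\,j}f(t)\,[u(t)-u(j/D)]\,dt\ge\tfrac12r_j^2-r_jr_{j-D}.
\]
The right side sums to at least $-\frac12\sum r_j^2$, and
$\sum r_j^2\le D^{-1}\int f^2$. With Eq.~(\ref{nj}) we find
\begin{equation}
\frac{F\tau}{\eta}\ge\cN-\frac{5\cA}{2D},\qquad D\tau C_{\min}\le\cA .
\label{lower}
\end{equation}
It remains to find the best constant $J$ in Eq.~(\ref{J}) and the waveforms that
attain it.

\section{Low-flux characteristics}

\subsection{Uniform pumping}

We first obtain the benchmark, which is a discrete-time version of the
Cox--Isham solution \cite{cox}. For constant $\alpha_j$, the remaining dead
pulses $(i,i')$ of the two detectors form a Markov chain. Take orthogonal
polarizers and $1\le i,i'\le D$. The stationary weights, up to normalization,
are 1 for $(0,0)$, $y$ for $(0,i)$ and $(i,0)$, $c$ for $(i,i)$, and $py$ for
$(i,i')$ with $i\ne i'$. Balance at $(0,D)$ reads $y=p-c+py$, so
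$y=(1-\varrho)p$. The other balance equations hold by substitution.

With $w=Dp$, one detector is live with probability $q=1/(1+w)$, and both are
live with probability $q/(1+Dy)$. It follows that
\begin{equation}
F\tau=\frac{\varrho\,w\,(1+w-p)}{(1+w)^2[1+(1-\varrho)w]}
\le\frac{\eta w}{(1+w)[1+(1-\eta)w]}.
\end{equation}
The last expression peaks at $w=(1-\eta)^{-1/2}$. Every uniform train,
whatever its power and repetition rate, therefore obeys
\begin{equation}
F\le\frac{\eta}{(1+\sqrt{1-\eta})^2\,\tau}.
\label{unif}
\end{equation}
This ceiling is approached as $D\to\infty$. For small $\eta$ it is $\eta/4\tau$.

\subsection{Onset of pump modulation}

We can write $L(\cN-\beta\cA)=\int f-\langle f,Kf\rangle$, where $Kf=\beta
f+(u+v)/2$. The Fourier multiplier of $K$ is $\beta+\sin\omega/\omega$. It is
nonnegative exactly when
\begin{equation}
\beta\ge\beta_0\equiv-\min_\omega\frac{\sin\omega}{\omega}=0.2172 ,
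\end{equation}
and the minimum is at $\omega_0=4.493$. This is the usual Fourier test for
clustering of soft particles \cite{likos}.

For $\beta\ge\beta_0$, let $g$ equal $f_0=1/[2(1+\beta)]$ on $[-1,L+1]$ and zero
elsewhere. Then $Kg\le1/2$, with equality on $[0,L]$. From
$\langle f-g,K(f-g)\rangle\ge0$ we obtain
\[
\int f-\langle f,Kf\rangle\le\langle g,Kg\rangle\le f_0(L+2)/2 .
\]
Thus Eq.~(\ref{J}) holds with $J=1/[4(1+\beta)]$, and the constant waveform
$f_0$ attains it.

For a waveform that attains $J$ we write $z=\cA/\cN$ and $\Phi(z)=\cN$. Then
$\Phi(z)=J/(1-\beta z)$, which is the factor in Eq.~(\ref{upper}). The constant
waveforms give
\begin{equation}
\Phi(z)=\frac{z}{(1+z)^2},\quad z\le z_0=\frac1{1+2\beta_0}=0.697 .
\label{phi0}
\end{equation}

At $\beta=\beta_0$ the multiplier vanishes at $\omega_0$. Every waveform
$f_0(1+d\cos\omega_0t)$ with $0\le d\le1$ then attains $J$. It has
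$\cA=f_0^2(1+d^2/2)$ and $u<0.6$. Varying $d$ gives
\begin{equation}
\Phi(z)=\frac{1}{4(1+\beta_0)(1-\beta_0z)},\quad z_0\le z\le z_1=0.972 .
\label{phi1}
\end{equation}
For $z>z_0$ this exceeds $z/(1+z)^2$, and $\Phi(z_1)=0.260$ exceeds $1/4$. A
modulated pump is therefore better than every uniform one as soon as $z>z_0$.

\section{High-flux characteristics}

For smaller $\beta$ the operator $K$ is indefinite, and the constraint $f\ge0$
determines the optimum. The form $\langle f,Kf\rangle$ is the mean-field energy
of penetrable rods with an added contact repulsion. Periodic clusters are known
to occur in related one-dimensional models \cite{suto,abj}, and the case
$\beta=0$ is a continuous form of the Motzkin--Straus problem \cite{ms}. We have
not found the solution for $\beta>0$ in that literature, and we derive it here.

\subsection{Burst waveform}

Let $\kappa=4-\pi$ and
$0<\beta\le\beta_*\equiv(2+\sqrt{\pi-2})^{-2}=0.1062$. We define
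\begin{equation}
J=\left[\sqrt{2(1-\kappa\beta)}+2\sqrt\beta\right]^{-2}.
\label{Jb}
\end{equation}
On this range $J$ decreases from $1/2$ to $1/4$. The Cauchy--Schwarz inequality
gives
\begin{equation}
\frac{2(1-\kappa\beta)}{1-\lambda}+\frac{4\beta}{\lambda}\ge\frac1J
\qquad(0<\lambda<1),
\label{cs}
\end{equation}
with equality at $\lambda=\rho\equiv2\sqrt{\beta J}$. The number $\rho$
increases with $\beta$ up to $0.326<1/3$, and $4J=2(1-\rho)^2+\kappa\rho^2$.

Put $h=\rho/2\beta$, so that $\beta h^2=J$. A burst rises as $h\sin(t/2\beta)$
for a time $\pi\beta$, stays at $h$ for a time $b=(1-3\rho)/h$, and falls along
the mirror image of its rise. Each burst starts to rise one dead time after the
previous one starts to fall. The period is
\begin{equation}
P=1+\pi\beta+b=\frac{1-\rho}{2J},
\end{equation}
where we used the equality in Eq.~(\ref{cs}). The burst lasts
$\sqrt{\beta/J}+(2\pi-6)\beta<0.7$ dead times.

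Over one period, $\int f=1-\rho$ and $\beta\int f^2=J(P-1)$. Pairs of times
within one burst contribute $(1-\rho)^2/2$ to $\int fu$. The only other
contribution comes from a fall and the following rise, and it equals
\[
\rho^2\int_0^{\pi/2}\cos\phi\,(1-\cos\phi)\,d\phi=\kappa\rho^2/4 .
\]
Hence $\int fu=J$ per period. We obtain $\cN=J(2P-1)/P$ and
$\beta\cA=J(P-1)/P$, so $\cN-\beta\cA=J$. The bursts trace out the curve
\begin{equation}
z=\frac{P-1}{\beta(2P-1)},\qquad\Phi=\frac{J(2P-1)}{P}.
\label{phi3}
\end{equation}
As $\beta$ runs from $\beta_*$ to zero, $z$ takes every value from $z_2=1.933$
upward, with $\beta z<1/2$. For large $z$, $\Phi=1/2-1/z+O(z^{-2})$.
Table~\ref{tab} lists some values.

During a rise $u\le\rho$, and at all other times the window of $u$ meets only
one burst. Thus $u\le1-\rho$, and the left side of Eq.~(\ref{cap}) is
$1/2\beta$. On the flat top, the pump of Eq.~(\ref{alpha}) ramps upward to make
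up for the falling probability that a detector is still live.

\begin{table}[b]
\caption{Optimal bursts. The period $P$ is in dead times, and $4\Phi$ is the
gain over the best uniform train for small $\eta$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\rho$ & $P$ & $z$ & $\Phi$ & $4\Phi$\\ \hline
0.326 & 1.348 & 1.93 & 0.315 & 1.26\\
0.250 & 1.273 & 3.33 & 0.358 & 1.43\\
0.200 & 1.217 & 4.98 & 0.387 & 1.55\\
0.100 & 1.105 & 14.2 & 0.446 & 1.78\\
0.050 & 1.051 & 33.7 & 0.474 & 1.90
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Optimality of the bursts}

We now prove Eq.~(\ref{J}), with the $J$ of Eq.~(\ref{Jb}), for every waveform,
periodic or not. We show that a maximizer has a conserved quantity, which limits
how fast it can rise. We then count its clicks one dead time at a time.

\emph{The maximizer.} Let $I=\int(f-fu-\beta f^2)$. Since
$I\le\int(f-\beta f^2)$, maximizing sequences are bounded in $L^2[0,L]$. The
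term $\int fu$ has a square-integrable kernel and is weakly continuous. Thus $I$
is weakly upper semicontinuous and has a maximizer $f\ge0$. Its first-order
condition is
\begin{equation}
2\beta f=\max(0,\,1-u-v)\quad\text{on }[0,L].
\label{el}
\end{equation}
So $f$ is Lipschitz on $[0,L]$, is not identically zero, and obeys
$2\beta f\le1$. Multiplying by $f$ and using $\int fu=\int fv$ gives
$I=\frac12\int f$. It suffices to show that $\int f\le2JL+O(1)$.

For almost every $t$ in $[0,L]$, we have $2\beta f'(t)=f(t-1)-f(t+1)$ where
$f>0$, and $f'=0$ where $f=0$. Two consequences are
\begin{gather}
2\beta f'(t)\le f(t-1),\label{slope}\\
\beta f(t)^2+\int_{t-1}^tf(s)f(s+1)\,ds=\beta H^2\label{cons}
\end{gather}
on $[0,L]$, for some constant $H>0$. Equation (\ref{cons}) holds because its
left side has zero derivative. It implies $f\le H$. We put $\lambda=2\beta H$.

\emph{Clicks in the preceding dead time.} Let $0\le t\le L-1$ and
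$t-1\le s\le t$. By Eq.~(\ref{slope}),
$f(s+1)\le f(t)+(2\beta)^{-1}\int_{t-1}^sf$. Inserting this in Eq.~(\ref{cons})
gives $\beta H^2\le\beta f^2+fu+u^2/4\beta$, that is,
\begin{equation}
u(t)+2\beta f(t)\ge\lambda .
\label{past}
\end{equation}

\emph{Speed of a rise.} Let $1\le t_*\le L-1$ and $t_*\le t\le t_*+1$, and write
$f_*=f(t_*)$. Equation (\ref{cons}) at time $t-1$, followed by
Eq.~(\ref{slope}), gives
\begin{align*}
\beta H^2-\beta f(t-1)^2&=\int_{t-1}^tf(s-1)f(s)\,ds\\
&\ge\int_{t_*}^t2\beta f'f=\beta f(t)^2-\beta f_*^2 .
\end{align*}
With $\hat H^2=H^2+f_*^2$, Eq.~(\ref{slope}) now yields
$2\beta f'\le(\hat H^2-f^2)^{1/2}$. So $\arcsin(f/\hat H)$ grows at a rate of at
most $1/2\beta$ from its initial value $\theta=\arctan(f_*/H)$. Hence
$f(t_*+x)\le\hat H\sin(\theta+x/2\beta)$ until this phase reaches $\pi/2$. In
that range,
\begin{align*}
\int_{t_*}^{t_*+x}f&\le\lambda-2\beta\hat H\cos(\theta+x/2\beta)\\
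&\le\lambda[1-\cos(\theta+x/2\beta)] .
\end{align*}
After that we use $f\le H$. Since $\theta\le f_*/H$, we have for $0\le x\le1$
\begin{equation}
\int_{t_*}^{t_*+x}f\le\lambda\,\sigma(x+2\beta f_*/H).
\label{rise}
\end{equation}
Here $\sigma$ is the increasing function with $\sigma(y)=1-\cos(y/2\beta)$ for
$0\le y\le\pi\beta$ and $\sigma(y)=1+(y-\pi\beta)/2\beta$ for larger $y$.

\emph{A chain of windows.} We use a greedy construction, in the spirit of the
greedy proof of Tur\'an's theorem. Let $t_0=\inf\{t>1:f(t)>0\}$ and
\[
t_{n+1}=\inf\{t>t_n+1:f(t)>0\}\equiv t_n+1+x_n ,
\]
and stop at the first $t_M>L-3$. By Eq.~(\ref{past}), $f$ cannot vanish on a
unit interval within $[0,L-1]$. Thus $t_0<2$ and $0\le x_n<1$, and all $t_n$
lie in $[1,L-1]$. Let $f_n$, $u_n$ and $v_n$ be the values of $f$, $u$ and $v$
at $t_n$, and let $\mu_n=\int_{t_n}^{t_n+x_n}f$.

Each $t_n$ is a limit of points where $f>0$, so Eq.~(\ref{el}) gives
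$u_n+v_n+2\beta f_n=1$. The integral of $f$ from $t_n$ to $t_{n+1}$ is $v_n$,
and $u_{n+1}=v_n-\mu_n$. Therefore
\begin{equation}
v_n+v_{n+1}=1+\mu_n-2\beta f_{n+1}.
\label{chain}
\end{equation}
We claim that every step satisfies
\begin{equation}
1+\mu_n-2\beta f_n\le4J(1+x_n).
\label{step}
\end{equation}

If $x_n=0$ or $H\le4J$, then $\mu_n\le4Jx_n$, and the claim follows from
$4J\ge1$. Now suppose that $x_n>0$ and $H>4J$. Then $f_{n+1}=0$, and
Eq.~(\ref{past}) gives $u_{n+1}\ge\lambda$ and $v_n\le1-\lambda$. Writing
$\mu=\mu_n$, we have $\mu\le1-2\lambda$, or
$\lambda\le\lambda'\equiv(1-\mu)/2$. Put $y=x_n+2\beta f_n/H$. By
Eq.~(\ref{rise}), $\mu\le\lambda'\sigma(y)$. Since $H>4J$, the claim follows if
\begin{equation}
1+\mu\le4J(1+y).
\label{goal}
\end{equation}

For $\mu\ge1/3$ we have $\mu\ge\lambda'$, so
$y\ge\pi\beta+2\beta(1-3\lambda')/\lambda'$. As $1+\mu=2(1-\lambda')$, this gives
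\[
\frac{4(1+y)}{1+\mu}\ge\frac{2(1-\kappa\beta)}{1-\lambda'}
+\frac{4\beta}{\lambda'},
\]
and Eq.~(\ref{cs}) proves Eq.~(\ref{goal}).

For $0<\mu<1/3$ we have $y\ge4\beta\phi$, where $\sin^2\phi=\mu/(1-\mu)$ and
$0<\phi<\pi/4$. The ratio $\phi/\mu=\phi(1+\csc^2\phi)$ has derivative
$(1+\sin^2\phi-2\phi\cot\phi)\csc^2\phi$. This is negative, because
$\phi\cot\phi\ge\pi/4$ and $3/2<\pi/2$. So $\phi/\mu\ge3\pi/4$ and
$y\ge3\pi\beta\mu$. The inequality $1+\mu\le4J(1+3\pi\beta\mu)$ is linear in
$\mu$. It holds at $\mu=0$ because $4J\ge1$, and at $\mu=1/3$ by Eq.~(\ref{cs})
with $\lambda=1/3$. It therefore holds on $[0,1/3]$, which completes the proof
of Eq.~(\ref{step}).

Finally we sum Eq.~(\ref{chain}) over $n<M$. The numbers $v_n$ and $2\beta f_n$
lie in $[0,1]$, so shifting their indices changes the sums by $O(1)$.
Equation (\ref{step}) then gives
\[
2\int_{t_0}^{t_M}f=2\sum_{n<M}v_n\le4J(t_M-t_0)+O(1).
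\]
The two remaining end intervals carry at most $5/2\beta$. Hence
$\int f\le2JL+O(1)$, as required.

\subsection{Flux--visibility law}

Equations (\ref{phi0}), (\ref{phi1}) and (\ref{phi3}) define $\Phi$ outside the
interval $z_1<z<z_2$. Within that interval we alternate long blocks of the
waveforms for $z_1$ and $z_2$, separated by one dead time. Their values of
$(\cA,\cN)$ are $(0.2531,0.2604)$ and $(0.6079,0.3146)$. Linear interpolation
gives
\begin{equation}
\Phi(z)=\frac{0.2217}{1-0.1528\,z},\qquad z_1<z<z_2 .
\label{phi2}
\end{equation}
In this interval we compare $\Phi$ with the smaller of the two values of
$J/(1-\beta z)$ at $\beta_0$ and $\beta_*$. Each of these, divided by $\Phi$, is
monotonic in $z$ and equals one at an endpoint. The ratio is therefore largest
where they cross, at $z=1.373$, and there it is below 1.044.

Now put $\delta=5z/2D=5\eta(1-V)/4V$, and use the waveform with
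$\cA/\cN=z/(1+\delta)$ in Eq.~(\ref{lower}). The resulting schedule has
$F\tau/\eta\ge\cN/(1+\delta)$ and satisfies Eq.~(\ref{z}). Together with
Eq.~(\ref{upper}), this gives our main result:
\begin{equation}
\frac{1}{1+\delta}\,\Phi\!\left(\frac{z}{1+\delta}\right)
\le\frac{F_{\rm opt}\tau}{\eta}\le\frac{\Phi(z)}{1-\epsilon}.
\label{law}
\end{equation}
The lower bound holds whenever its waveform obeys Eq.~(\ref{cap}). The upper
bound holds for all schedules, with an extra factor of 1.044 when $z_1<z<z_2$.

Let $\eta\to0$ with $z$, $V$ and $a$ fixed. Then $\delta$ and $\epsilon$ vanish,
and the right side of Eq.~(\ref{cap}) tends to $azV/(1-V)$. For a large enough
cap, the optimal flux is thus asymptotically $(\eta/\tau)\Phi(z)$ outside
$(z_1,z_2)$. For $z\ll1$ this is $\eta^2R_p(1-V)/2V$, which is the law
$V\approx1-\alpha$ expressed as a flux.

As an example at finite efficiency, take $\eta=0.1$, close to the value in
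Ref.~\cite{kw}. Take $\tau=50$\,ns, which is typical of a nanowire detector
\cite{honjo}, and $R_p=10$\,GHz, so that $D=500$. By Eq.~(\ref{unif}), no
uniform train exceeds $5.27\times10^5$ net coincidences/s at any visibility.
The bursts with $\rho=0.2$ last 16\,ns, repeat every 61\,ns, and have all
$\alpha_j<0.7$. By Eq.~(\ref{lower}) they give at least $7.5\times10^5$\,s$^{-1}$
with $V\ge0.83$, a gain of at least 43\%. The bursts with $\rho=0.326$ give a
gain of at least 18\% with $V\ge0.92$.

\subsection{Saturated flux at arbitrary efficiency}

For a fast clock the optimum can be found without taking $\eta$ small. With
orthogonal polarizers, call a pulse active if both detectors are live and at
least one of them clicks. Active pulses are at least $D+1$ apart. A pulse that
finds both detectors live is active with probability $2p_j-c_j$, and it gives a
coincidence with probability $c_j$. By Eq.~(\ref{cp}), the ratio of the second
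to the first is at most $\epsilon/(2-\epsilon)$. Hence
\begin{equation}
F\le C_{\max}\le\frac{\epsilon}{(2-\epsilon)\tau}.
\end{equation}
This bound holds even if the pump is adapted to earlier clicks.

To approach it, alternate $B=\lceil\sqrt D\rceil$ pulses at $\alpha_j=a$ with
$D$ empty pulses. Both detectors are live at the start of each burst, and each
clicks at most once in it. The coincidence probabilities per burst are
\[
c\sum_{i=0}^{B-1}(1-2p+c)^i\quad\text{and}\quad p^2\sum_{i=0}^{B-1}(1-p)^{2i}
\]
for orthogonal and parallel polarizers. As $D\to\infty$ we get
$\tau C_{\max}\to c/(2p-c)$ and $\tau C_{\min}\to p/(2-p)$. If we then let
$a\to0$, we have $p\to0$, $c/p\to\eta$ and $\epsilon\to\eta$, and the visibility
tends to one. For every $\eta<1$ and every $V<1$, therefore,
\begin{equation}
\lim_{a\to0}\lim_{D\to\infty}F_{\rm opt}\tau=\frac{\eta}{2-\eta}.
\label{sat}
\end{equation}
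This exceeds the uniform ceiling of Eq.~(\ref{unif}) by the factor
$1+2\sqrt{1-\eta}/(2-\eta)$. The factor tends to 2 for small $\eta$, and it is
1.94 at $\eta=0.5$ and 1.75 at $\eta=0.8$.

\section{Discussion}

The visibility law of Ref.~\cite{kw} does not involve the efficiency, but the
flux attainable at a given visibility depends on $\eta$, $R_p$ and $\tau$
through the load $z$. At the 31.1-MHz rate of that experiment $z$ is small, and
our results confirm that a uniform train was the right choice. In GHz sources on
low-loss links, $z$ can exceed $z_0$. The repetition rate is then no longer the
only way to gain flux, and spreading the pump evenly is no longer best. The
modulation needed is slow, with a period of 1 to 1.4 dead times, and it does not
depend on the analysis basis.

Burst pumping can be combined with detector arrays. Suppose that each arm has
$k$ independent, equally illuminated pixels, and that coincidences are counted
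for every pair of pixels. Each of the $k^2$ pairs obeys our model with
efficiency $\eta/k$, so the optimal flux becomes $(k\eta/\tau)\Phi(z/k)$. In
saturation, $k$ pixels with a burst pump match nearly $2k$ pixels with a uniform
pump.

Our results have several limits. For $z_1<z<z_2$ we have bracketed the optimum
but not found it. At a finite clock rate, the waveforms are proved optimal only
up to the factors in Eq.~(\ref{law}), which are tight when $\eta$ is small. We
have assumed equal arms and a fixed dead time, and have left out background
counts and timing jitter between adjacent pulses. We have optimized flux and
visibility, not a secret key rate, which would need a security analysis that
includes dead time \cite{rogers,burenkov}.

In conclusion, we have extended the multi-pair visibility law of a pulsed SPDC
source to arbitrary pump schedules and saturating detectors. A uniform train is
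optimal only below a sharp threshold. Above it, a modulated pump gives a higher
flux under the same visibility requirement, and periodic bursts approach twice
the flux of any uniform pump.

\end{document}
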